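\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\boxi}{\mathrm{box}}
\newcommand{\thd}{\mathrm{th}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Lower Bounds for Poset Dimension that Graph Colouring Cannot Give}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{dimension} $\dim(P)$ of a poset $P$ is the least number of linear
extensions whose intersection is $P$. The \emph{graph of incomparable pairs}
$G_P$ joins two incomparable pairs when no linear extension reverses both, so
$\dim(P)\ge\chi(G_P)$. In 2000, Felsner and Trotter showed that the gap can be
exponential, and asked whether $\dim(P)$ is bounded by any function of
$\chi(G_P)$. We show that it is not. The lower bound ends with a counting step
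used for boxicity by Adiga, Chandran and Sivadasan. Our results are the
following:
\begin{enumerate}
\item There are posets of height two with $\chi(G_P)\le4$ and arbitrarily large
dimension. Their comparability graphs contain no $K_{2,2}$.
\item Among posets whose comparability graphs exclude a fixed $K_{t,t}$, the
number $4$ is best possible: those with $\chi(G_P)\le3$ have bounded dimension.
\item For every $k$, there are posets of arbitrarily large dimension whose
incomparable pairs can be $5$-coloured so that any $k$ pairs of one colour are
reversed by a common linear extension.
\item The threshold dimension of a graph is unbounded even when its
Chv\'atal--Hammer graph is $4$-colourable. The corresponding statement holds for
boxicity.
\end{enumerate}
\end{abstract}

\section{Introduction}
Let $P$ be a finite poset, and let $\inc(P)$ be the set of ordered pairs of
incomparable elements of $P$. A linear extension of $P$ \emph{reverses}
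$(x,y)\in\inc(P)$ if it places $x$ above $y$. The \emph{dimension} $\dim(P)$,
introduced by Dushnik and Miller \cite{DM}, is the least size of a non-empty
family of linear extensions in which every incomparable pair is reversed.

Dimension can be viewed as a colouring problem. An \emph{alternating cycle of
length $k$} is a sequence $(x_1,y_1),\ldots,(x_k,y_k)$ of incomparable pairs, not
necessarily distinct, such that $x_i\le y_{i+1}$ for all $i$ modulo $k$.

\begin{theorem}\label{thm:TM}
\textnormal{\textbf{(Trotter and Moore \cite{TM})}}
A set of incomparable pairs is reversed by a single linear extension if and only
if it contains no alternating cycle.
\end{theorem}

Thus, unless $P$ is a chain, $\dim(P)$ is the least number of colours in a
colouring of $\inc(P)$ without monochromatic alternating cycles. Let $\chi_k(P)$
be the least number of colours when only cycles of length at most $k$ are
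forbidden. The cycles of length two are the edges of a graph $G_P$ on $\inc(P)$,
the \emph{graph of incomparable pairs}. We have
\[
\chi(G_P)=\chi_2(P)\le\chi_3(P)\le\cdots\le\dim(P).
\]
Felsner and Trotter \cite{FT} asked whether there is a function $f$ such that
$\chi(G_P)\le t$ implies $\dim(P)\le f(t)$.

\subsection{Some Known Results on the Colouring Bound}
By a theorem of Cogis \cite{Cogis}, $\dim(P)\le2$ whenever $G_P$ is bipartite;
another proof appears in \cite{FT}. Barrera-Cruz et al.\ \cite{crown} proved that
$\dim(P)=\chi(G_P)$ for all generalized crowns. Recently, Dong and Wang \cite{DW}
used the colouring bound to show that a product of two three-dimensional posets
has dimension at least four.

A standard example of order $t$ in $P$ gives a clique of size $t$ in $G_P$.
Therefore the function $f$ exists in any class of posets where large dimension
forces a large standard example. Blake et al.\ \cite{planar} proved this property,
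with a linear bound, for posets with planar diagrams. For the same reason, a
theorem of Hodor, Micek and Trotter \cite{HMT} shows that an $n$-element poset with
$\chi(G_P)\le t$ has dimension $O_t(n^{\alpha})$ for some $\alpha=\alpha(t)<1$.

In the other direction, Felsner and Trotter \cite{FT} constructed, for each
$t\ge2$, a poset with $\chi(G_P)\le3t-4$ and $\dim(P)\ge(3/2)^{t-1}$. To our
knowledge, no larger separation has been obtained.

Similar bounds are used for graphs. Chv\'atal and Hammer \cite{CH} bounded the
threshold dimension of a graph $G$ from below by the chromatic number of an
auxiliary graph $G^*$. Cozzens and Leibowitz \cite{CL} showed that the bound can be
strict, and Raschle and Simon \cite{RS} showed that it is exact when $G^*$ is
bipartite. For boxicity, the corresponding argument goes back to Roberts
\cite{Roberts}: an interval supergraph cannot omit both diagonals of an induced
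$C_4$.

\subsection{Our Results}
We answer the question of Felsner and Trotter in the negative. More precisely, we
prove the following:
\begin{enumerate}
\item For every $d$ there is a poset $P$ of height two with $\chi(G_P)\le4$ and
$\dim(P)>d$, whose comparability graph contains no $K_{2,2}$ (Theorem
\ref{thm:main}, Section \ref{sec:four}).
\item For every $t$, the posets with $\chi(G_P)\le3$ whose comparability graphs
contain no $K_{t,t}$ have bounded dimension (Theorem \ref{thm:three}, Section
\ref{sec:tight}).
\begin{remark}
Thus $f(2)=2$, while $f(t)$ does not exist for any $t\ge4$. We do not decide
whether $f(3)$ exists for unrestricted posets.
\end{remark}
\item For every $k$ and $d$ there is a poset $P$ of height two with $\chi_k(P)\le5$
and $\dim(P)>d$ (Theorem \ref{thm:five}, Section \ref{sec:five}). So the answer
stays negative when $\chi(G_P)$ is replaced by any $\chi_k(P)$.
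\item The bounds of Chv\'atal--Hammer and of Roberts can be at most $4$ on graphs of
arbitrarily large threshold dimension and boxicity, respectively (Corollaries
\ref{cor:th} and \ref{cor:box}, Section \ref{sec:cons}).
\end{enumerate}

The lower bound takes its final counting step from the first method of Adiga, Chandran and Sivadasan
\cite{ACS}. They number the vertices along one coordinate of a representation.
The vertex-boundaries of the initial segments then limit the number of non-edges
that this coordinate can account for, and a division gives the bound. Our argument differs in two
ways. First, we count only a chosen set of pairs. Second, instead of estimating
the boundaries by an isoperimetric inequality, we use their increments to
enumerate what a coordinate can do.

The colouring rests on the fact that a tournament, although not transitive, is
enough to exclude alternating cycles of length two. We build set systems in which
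one tournament can be prescribed independently on every set.

\section{Preliminaries}
Throughout, $m\ge3$ is an integer and logarithms are natural.

\subsection{Line Systems and Their Posets}
A \emph{line system} $(V,\cL)$ consists of a finite set $V$ of \emph{points} and a
family $\cL$ of $m$-element subsets of $V$, called \emph{lines}, such that any two
points lie on at most one common line. A \emph{cycle of length $j\ge2$} consists
of distinct points $v_1,\ldots,v_j$ and distinct lines $\ell_1,\ldots,\ell_j$ with
$v_{i-1},v_i\in\ell_i$ for all $i$ modulo $j$. A line system has no cycle of length
two.

\begin{definition}
A \textbf{marking} of $(V,\cL)$ consists of a subfamily $\cM\subseteq\cL$ of marked
lines and a point $s(\ell)\in\ell$ for each $\ell\in\cM$. We put
$\ell^-=\ell\setminus\{s(\ell)\}$ if $\ell\in\cM$, and $\ell^-=\ell$ otherwise. The
marking is \textbf{admissible} if every point lies on at least two unmarked lines.
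The \textbf{poset of the marking} has ground set $V\cup\cL$, and its only strict
relations are $v<\ell$ for $v\in\ell^-$.
\end{definition}

The comparability graph of this poset contains no $K_{2,2}$. An incomparable pair
$(v,\ell)$ with $v\in V$ and $\ell\in\cL$ is called \emph{basic}. The basic pairs
$(s(\ell),\ell)$, $\ell\in\cM$, are called \emph{marked}. Every other basic pair has
$v\notin\ell$.

\begin{observation}\label{obs:basic}
Let $P$ be the poset of an admissible marking. If the basic pairs can be coloured
with $t$ colours without a monochromatic alternating cycle of length at most $k$,
then $\chi_k(P)\le t$.
\end{observation}
\begin{proof}
For each $(x,y)\in\inc(P)$ we find a basic pair $(v,\ell)$ with $v\le x$ and
$y\le\ell$. If $(x,y)$ is basic, take the pair itself. If $x$ and $y$ are points,
take $v=x$, and let $\ell$ be an unmarked line through $y$ that misses $x$. Suppose
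that $x$ is a line. There is a line $\ell\ne x$ with $y\le\ell$, namely $y$ itself
or an unmarked line through $y$. Since $|x^-|\ge2$ and $|x\cap\ell|\le1$, we can
choose $v\in x^-\setminus\ell$.

Give $(x,y)$ the colour of $(v,\ell)$. If $x_i\le y_{i+1}$, then
$v_i\le\ell_{i+1}$. So a monochromatic alternating cycle would give one of the same
length among the basic pairs. \qed
\end{proof}

\subsection{Tournaments}
In a tournament on $V$, a point $v\notin X$ \emph{dominates} a set $X$ if $v\to x$
for all $x\in X$. It is \emph{uniform} to $X$ if it dominates $X$ in the tournament
or in its reverse. We regard a linear order as a transitive tournament.

\begin{observation}\label{obs:tour}
Let $T$ be a tournament on $V$, and let $I$ be the set of basic pairs $(v,\ell)$
such that $v$ dominates $\ell^-$ in $T$. Then $I$ contains no alternating cycle of
length two. If $T$ is transitive, then $I$ contains no alternating cycle at all.
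\end{observation}
\begin{proof}
In an alternating cycle $(v_i,\ell_i)$ in $I$, we have $v_i\in\ell_{i+1}^-$ and
hence $v_{i+1}\to v_i$ for all $i$. This is a closed directed walk of the same
length in $T$. \qed
\end{proof}

\section{The Lower Bound: Based on Vertex-Boundaries}\label{sec:lower}
Let $(V,\cM)$ be a line system with $n$ points, each lying on exactly $r$ lines.
The \emph{vertex-boundary} $N(S)$ of a set $S\subseteq V$, taken in the incidence
graph, is the set of lines that meet $S$. A \emph{numbering} is a bijection
$\eta:V\to\{1,\ldots,n\}$. As in \cite{ACS}, we consider its initial segments
$S_i=\{v:\eta(v)\le i\}$. Define the increments
\[
\beta_\eta(v)=|N(S_{\eta(v)})|-|N(S_{\eta(v)-1})|\in\{0,1,\ldots,r\}.
\]
Let $\first_\eta(\ell)$ be the point of $\ell$ with the smallest number. This is
the point at which $\ell$ enters the boundary, so $\beta_\eta(v)$ is the number of
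lines $\ell$ with $\first_\eta(\ell)=v$.

The next lemma is the hypergraph form of the known fact that an acyclic
orientation is determined by its degree sequence; see \cite{BBM}.

\begin{lemma}\label{lem:profile}
The function $\beta_\eta$ determines the function $\first_\eta$. In particular, at
most $(r+1)^n$ different functions $\first_\eta:\cM\to V$ arise from numberings.
\end{lemma}
\begin{proof}
Suppose that $\beta_\eta=\beta_{\eta'}$. Then
\[
\sum_{\ell\in\cM}\eta(\first_\eta(\ell))=\sum_{v\in V}\eta(v)\beta_\eta(v)
=\sum_{v\in V}\eta(v)\beta_{\eta'}(v)=\sum_{\ell\in\cM}\eta(\first_{\eta'}(\ell)).
\]
Each term of the first sum is at most the corresponding term of the last sum.
Hence the corresponding terms are equal, and $\first_\eta=\first_{\eta'}$. \qed
\end{proof}

\subsection{Lower Bound for Dimension}
We call a choice of points $s(\ell)\in\ell$, $\ell\in\cM$, \emph{scattered} if
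every numbering $\eta$ satisfies
\begin{equation}\label{eqn:scattered}
|\{\ell\in\cM:\first_\eta(\ell)=s(\ell)\}|<\frac{2|\cM|}{m}.
\end{equation}
We find such a choice at random, in the manner of Ne\v{s}et\v{r}il and R\"odl
\cite{NR}. A union bound over all $n!$ numberings would require $r$ to be at least
of order $m^2\log n$, which our systems will not satisfy. Lemma \ref{lem:profile}
removes the dependence on $n$.

\begin{lemma}\label{lem:scattered}
If $r=\lceil18m^2\log m\rceil$, then $(V,\cM)$ has a scattered choice of points.
\end{lemma}
\begin{proof}
Choose the points $s(\ell)\in\ell$ uniformly and independently. For a fixed
function $\first_\eta$, the left side of (\ref{eqn:scattered}) is a binomial random
variable with mean $\mu=|\cM|/m=nr/m^2$. By Chernoff's bound, it is at least $2\mu$
with probability at most $e^{-\mu/3}\le m^{-6n}$. Since $m\ge3$, we have
$r+1\le18m^3+2<m^6$. By Lemma \ref{lem:profile}, the probability that
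(\ref{eqn:scattered}) fails for some $\eta$ is at most $(r+1)^nm^{-6n}<1$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $P$ be the poset of a marking whose points $s(\ell)$, $\ell\in\cM$, are
scattered. Then $\dim(P)>m/2$.
\end{theorem}
\begin{proof}
Given a linear extension $L$ of $P$, let $\eta$ number the points from the top of
$L$ downwards. If $L$ reverses the marked pair $(s(\ell),\ell)$, then $s(\ell)$ is
above $\ell$, and hence above every point of $\ell^-$. Thus
$\first_\eta(\ell)=s(\ell)$. By (\ref{eqn:scattered}), $L$ reverses fewer than
$2|\cM|/m$ marked pairs. All $|\cM|$ marked pairs have to be reversed, so more than
$m/2$ linear extensions are needed. \qed
\end{proof}

\begin{remark}
The same count shows that the fractional dimension \cite{BS} of $P$ is at least
$m/2$. So Theorems \ref{thm:main} and \ref{thm:five} below also give posets of
unbounded fractional dimension.
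\end{remark}

\section{The Colouring: Based on Stacked Line Systems}
\begin{definition}
Let $(V,\cL)$ be a line system and let $C$ be a non-empty finite set. For each
$v\in V$, let $\Pi_v$ be a partition of $C$ into blocks of size $m$.
\textbf{Stacking} produces the system on $C\times V$ with the following lines:
\begin{enumerate}
\item the \textbf{old lines} $\{c\}\times\ell$, where $c\in C$ and $\ell\in\cL$;
\item the \textbf{new lines} $K\times\{v\}$, where $v\in V$ and $K\in\Pi_v$.
\end{enumerate}
The stacking is \textbf{orthogonal} if any two distinct elements of $C$ lie in a
common block of $\Pi_v$ for at most one $v$.
\end{definition}

We call $\{c\}\times V$ a \emph{copy}. Two points of the same copy can share only an
old line, and two points of different copies can share only a new line. The new
lines partition the points. Hence the result is again a line system.

A \emph{stacked system of depth $h$} is obtained by $h$ stackings from the system
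with one point and no lines. Its lines fall into $h$ classes, according to the step
that created them, and each class partitions the points. The system is
\emph{orthogonal} if all $h$ stackings are.

Stacking is a variant of Tutte's construction \cite{Descartes}. The next lemma
separates the copies in one direction and the new lines in another. This idea
comes from Davies's representation of Tutte-type graphs by boxes \cite{Davies}.
Part (b), where transitivity is given up, is what brings the number of colours
down to four.

\begin{lemma}\label{lem:stack}
Every stacked system has a linear order $\prec$ on its points with the following
properties. Call a tournament $T$ on the points \emph{suitable} if, for every line
$\ell$, each point outside $\ell$ is uniform to $\ell$ in $T$ or in $\prec$.
\begin{enumerate}
\item[(a)] There is a suitable transitive tournament.
\item[(b)] If the system is orthogonal, then for every marking there is a suitable
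tournament in which $s(\ell)$ dominates $\ell^-$ for each marked line $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the depth. Depth $0$ is trivial. Suppose that the lemma holds
for $(V,\cL)$ with the order $\prec$, and consider a stacking of this system.

Order $C\times V$ as follows. The sets $C\times\{v\}$ are intervals, arranged
according to $\prec$. Within $C\times\{v\}$, use any order in which each new line is
an interval. This order agrees with $\prec$ on every copy, and we again denote it by
$\prec$. It does not depend on a marking.

Let $R$ be any tournament on $C$, and for each $c\in C$ let $T_c$ be any suitable
tournament on $V$. Define $T$ by
\[
(c,v)\to(c',v')\quad\Longleftrightarrow\quad
c\to c'\text{ in }R,\ \text{ or }\ c=c'\text{ and }v\to v'\text{ in }T_c .
\]
We check that $T$ is suitable. A new line is an interval of $\prec$, so every point
outside it is uniform to it in $\prec$. Consider an old line $\{c\}\times\ell$ and a
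point $(c',v')$ outside it. If $c'\ne c$, the point is uniform to the whole copy
$\{c\}\times V$ in $T$. If $c'=c$, the point is uniform to the line in $T$ or in
$\prec$, because $T_c$ is suitable.

For (a), take $R$ and all $T_c$ transitive.

For (b), the marking restricts to a marking of each copy. Choose $T_c$ for this
restriction by induction. This deals with the marked old lines. For each marked new
line $K\times\{v\}$, with marked point $(c,v)$, put $c\to c'$ in $R$ for all
$c'\in K\setminus\{c\}$. By orthogonality, each pair of elements of $C$ receives a
direction from at most one line. Direct the remaining pairs arbitrarily. \qed
\end{proof}

\subsection{Posets with a Four-Colourable Graph of Incomparable Pairs}\label{sec:four}
From now on let $d\ge2$, $m=2d$ and $r=\lceil18m^2\log m\rceil$. Given a stacked
system of depth $r+2$, leave two classes of lines unmarked, and let $\cM$ be the
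union of the other $r$ classes. Choose scattered points on the lines of $\cM$ by
Lemma \ref{lem:scattered}. We call the result a \emph{good marking}. It is
admissible, and its poset has dimension greater than $d$ by Theorem
\ref{thm:lower}. This poset has at most $(r+3)|V|$ elements.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a poset $P$ of height two such that
\[
\chi(G_P)\le4\qquad\text{and}\qquad\dim(P)>d.
\]
Its comparability graph contains no $K_{2,2}$, and it has $2^{2^{O(d^2\log d)}}$
elements.
\end{theorem}
\begin{proof}
We first show that every line system $(V,\cL)$ has an orthogonal stacking. Choose a
prime $q$ with $m|V|\le q\le2m|V|$, and identify $V$ with a subset of
$\mathbb{Z}_q$. Put $C=\{0,\ldots,m-1\}\times\mathbb{Z}_q$. Let the blocks of $\Pi_v$
be the sets
\[
\{(i,\,y+iv):0\le i<m\},\qquad y\in\mathbb{Z}_q .
\]
If distinct elements $(i,z)$ and $(i',z')$ lie in one block of $\Pi_v$, then
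$i\ne i'$ and $v=(z-z')/(i-i')$ in $\mathbb{Z}_q$. So the stacking is orthogonal.

The new point set $V'$ satisfies $2m^2|V'|\le(2m^2|V|)^2$. Hence there is an
orthogonal stacked system of depth $r+2$ with at most $(2m^2)^{2^{r+2}}$ points. Let
$P$ be the poset of a good marking of it. It remains to colour $G_P$.

Take $\prec$ and $T$ from Lemma \ref{lem:stack}(b). Let $T_1,T_2,T_3,T_4$ be $T$,
$\prec$ and their reverses. For every basic pair $(v,\ell)$, the point $v$ dominates
$\ell^-$ in some $T_i$. For a marked pair this holds in $T$ by the choice of $T$. For
any other pair it holds because $v\notin\ell$ and $T$ is suitable. Colour each basic
pair with the least such $i$. By Observation \ref{obs:tour}, there is no
monochromatic alternating cycle of length two. Observation \ref{obs:basic} now gives
$\chi(G_P)\le4$. \qed
\end{proof}

\subsection{Tightness of Theorem \ref{thm:main}}\label{sec:tight}
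We show that three colours cannot be achieved while a complete bipartite graph is
excluded. Let $B$ be a bipartite graph with a lower side and an upper side. We write
its edges as $ab$ with $a$ in the lower side. Two edges $ab$ and $a'b'$ are
\emph{distant} if they form an induced matching. A colouring $\gamma$ of the
non-adjacent lower--upper pairs is \emph{proper} if $\gamma(a,b')\ne\gamma(a',b)$
whenever $ab$ and $a'b'$ are distant edges.

Let $F$ be the graph obtained from $K_{3,3}$ by replacing every edge with a path of
length four. The following lemma is a discrete form of van Kampen's parity argument
\cite{vK} for the non-planarity of $K_{3,3}$.

\begin{lemma}\label{lem:parity}
If $B$ has a proper colouring with three colours, then no subdivision of $F$ is an
induced subgraph of $B$.
\end{lemma}
\begin{proof}
For distant edges $e=ab$ and $e'=a'b'$, put
$\theta(e,e')=(\gamma(a,b'),\gamma(a',b))$. Identify the six possible values
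\[
(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2),
\]
in this order, with the vertices $0,1,\ldots,5$ of the hexagon $\mathbb{Z}_6$. Then
\begin{equation}\label{eqn:antipodal}
\theta(e',e)=\theta(e,e')+3 .
\end{equation}
Suppose that one of $e,e'$ is replaced by an edge sharing a vertex with it, and the
pair remains distant. Then one entry of $\theta$ is unchanged. So $\theta$ stays where
it is or moves along one side of the hexagon.

Suppose that $B$ contains an induced subdivision of $F$, with branch vertices
$X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$. At each branch vertex $z$, fix an edge
$e_z$ of the subdivision. For $x\in X$ and $y\in Y$, let $W_{xy}$ be the sequence
consisting of $e_x$, the edges of the path replacing $xy$ in order, and $e_y$.
Consecutive terms share a vertex. If $x\ne x'$ and $y\ne y'$, the paths replacing $xy$
and $x'y'$ are at distance at least four in the subdivision. Hence every edge of
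$W_{xy}$ is distant from every edge of $W_{x'y'}$.

For a branch vertex $z\notin\{x,y\}$, the values $\theta(e,e_z)$ form a walk on the
hexagon as $e$ runs through $W_{xy}$. Let $u(xy,z)$ and $u'(xy,z)$ be the numbers of
times that this walk traverses the sides $\{0,1\}$ and $\{3,4\}$, respectively.

For $x\ne x'$ and $y\ne y'$, consider $\theta$ on the grid $W_{xy}\times W_{x'y'}$.
Each unit square gives a closed walk with at most four steps, and such a walk
traverses every side of the hexagon an even number of times. Adding over all squares,
we see that the boundary of the grid traverses $\{0,1\}$ an even number of times. By
(\ref{eqn:antipodal}), this says that
\begin{equation}\label{eqn:grid}
u(xy,x')+u(xy,y')+u'(x'y',x)+u'(x'y',y)\equiv0\pmod 2 .
\end{equation}
Sum (\ref{eqn:grid}) over $x=x_i$ and $x'=x_j$ with $i<j$, and over all ordered pairs
$y\ne y'$. Every term of the first or third kind occurs twice. The term $u(x_iy,y')$
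occurs $3-i$ times, and the term $u'(x_jy',y)$ occurs $j-1$ times. Therefore
\begin{equation}\label{eqn:even}
\sum_{y\ne y'}\bigl(u(x_2y,y')+u'(x_2y,y')\bigr)\equiv0\pmod2 .
\end{equation}
Let $g$ be the indicator function of $\{1,2,3\}\subseteq\mathbb{Z}_6$. A walk changes
the value of $g$ exactly when it traverses $\{0,1\}$ or $\{3,4\}$. So the sum in
(\ref{eqn:even}) has the same parity as
\[
\sum_{y\ne y'}g(\theta(e_{x_2},e_{y'}))+\sum_{y\ne y'}g(\theta(e_y,e_{y'})).
\]
The first sum is even, since each $y'$ occurs twice. By (\ref{eqn:antipodal}), each
unordered pair $\{y,y'\}$ contributes exactly $1$ to the second sum, which therefore
equals $3$. This contradicts (\ref{eqn:even}). \qed
\end{proof}

We combine the lemma with two published theorems. Dvo\v{r}\'ak \cite{Dvorak} proved
that, for every graph $H$ and integer $p$, the graphs containing no $K_p$, no
$K_{p,p}$ and no subdivision of $H$ as an induced subgraph form a class of bounded
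expansion. Joret, Micek and Wiechert \cite{JMW} proved that posets of bounded height
whose cover graphs lie in a fixed class of bounded expansion have bounded dimension.

\begin{theorem}\label{thm:three}
For every $t\ge2$ there is a number $D(t)$ with the following property. If
$\chi(G_P)\le3$ and the comparability graph of $P$ has no $K_{t,t}$ subgraph, then
$\dim(P)\le D(t)$.
\end{theorem}
\begin{proof}
Let $B$ have a lower vertex $a_x$ and an upper vertex $b_x$ for each $x\in P$, with
$a_x$ adjacent to $b_y$ exactly when $x\le y$. A $K_{2t,2t}$ in $B$ would give a
$K_{t,t}$ in the comparability graph, so $B$ has none.

Fix a proper $3$-colouring of $G_P$. Give a non-adjacent pair $(a_x,b_y)$ the colour of
$(x,y)$ if $x$ and $y$ are incomparable, and any colour if $x>y$. Let $a_xb_y$ and
$a_{x'}b_{y'}$ be distant edges. We cannot have $x>y'$, since this would give
$x'\le y'<x\le y$. Similarly, we cannot have $x'>y$. Hence $(x,y')$ and $(x',y)$ are
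incomparable pairs, and they are adjacent in $G_P$. So the colouring of $B$ is proper.

By Lemma \ref{lem:parity} and Dvo\v{r}\'ak's theorem, $B$ lies in a class of bounded
expansion that depends only on $t$. Regard $B$ as a poset of height two. By
\cite{JMW}, its dimension is at most some $D(t)$.

Let $L$ be a linear extension of $B$. The pairs $(x,y)\in\inc(P)$ for which $L$
reverses $(a_x,b_y)$ contain no alternating cycle, as such a cycle would give
$b_{y_i}<a_{x_i}<b_{y_{i+1}}$ in $L$ for all $i$. By Theorem \ref{thm:TM}, one linear
extension of $P$ reverses all these pairs. Hence $\dim(P)\le\dim(B)\le D(t)$. \qed
\end{proof}

In particular, the posets of Theorem \ref{thm:main} have $\chi(G_P)=4$ for all large
$d$.

\subsection{Longer Alternating Cycles}\label{sec:five}
A fifth colour allows us to exclude all short alternating cycles. For cycles of length
two, it also allows much smaller examples.

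\begin{theorem}\label{thm:five}
For all $k,d\ge2$ there is a poset $P$ of height two with $\chi_k(P)\le5$ and
$\dim(P)>d$. For $k=2$, it can be chosen with $2^{O(d^2\log^2d)}$ elements.
\end{theorem}
\begin{proof}
Suppose that we have a stacked system of depth $r+2$ with no cycle of length at most
$k$. Let $P$ be the poset of a good marking of it, so that $\dim(P)>d$. Colour the
unmarked basic pairs with four colours as in Theorem \ref{thm:main}, this time using the
transitive tournament of Lemma \ref{lem:stack}(a). By Observation \ref{obs:tour}, these
four classes contain no alternating cycles. Give all marked pairs the fifth colour.

Consider a shortest alternating cycle $(s(\ell_i),\ell_i)$ of marked pairs. If
$s(\ell_i)=s(\ell_j)$ with $i<j$, then the pairs numbered $i+1,\ldots,j$ form a shorter
one. So the points $s(\ell_i)$ are distinct, and hence so are the lines $\ell_i$. Since
$s(\ell_{i-1}),s(\ell_i)\in\ell_i$, they form a cycle of the line system, whose length
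exceeds $k$. By Observation \ref{obs:basic}, $\chi_k(P)\le5$.

It remains to construct the system. For $k=2$ any stacked system will do. Taking
$|C|=m$ at every step gives $m^{r+2}$ points, and the stated size follows.

For general $k$, let $(V,\cL)$ have no cycle of length at most $k$. We find a stacking
with the same property. Let $\Gamma$ be the free product of cyclic groups $\Gamma_v$ of
order $m$, one for each $v\in V$. A \emph{reduced word} is a product of non-identity
elements of the factors in which consecutive terms come from different factors. There
are finitely many reduced words with between $1$ and $k$ terms, and none is the identity
of $\Gamma$. A free product of finite groups is residually finite \cite{Gruenberg}. So
$\Gamma$ has a finite quotient $C$ in which none of these words is the identity. In
particular, each $\Gamma_v$ embeds in $C$. Let $\Pi_v$ be the partition of $C$ into left
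cosets of $\Gamma_v$.

Suppose that the stacked system has a cycle of length at most $k$. The cycle does not lie
in one copy, so it uses a new line. Follow the first coordinate around the cycle. It is
unchanged along an old line. Along a new line $K\times\{v\}$, it is multiplied on the
right by a non-identity element of $\Gamma_v$. If $K\times\{v\}$ and $K'\times\{v'\}$
are distinct successive new lines of the cycle, then they meet a common copy. Thus
$K\cap K'\ne\emptyset$, which forces $v\ne v'$. We obtain a reduced word with between $1$
and $k$ terms that is the identity in $C$, a contradiction. \qed
\end{proof}

\subsection{Consequences}\label{sec:cons}
Let $(V,\cL)$ be the system used in Theorem \ref{thm:main}, with its good marking and
its poset $P$.

A graph is a \emph{threshold graph} if there are real vertex weights $w$ and a number
$\tau$ such that distinct vertices $x,y$ are adjacent exactly when $w(x)+w(y)>\tau$. The
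\emph{threshold dimension} $\thd(G)$ is the least number of spanning threshold subgraphs
that cover the edges of $G$. The Chv\'atal--Hammer graph $G^*$ has the edges of $G$ as
its vertices. Two disjoint edges are adjacent in $G^*$ if they can be written as $xy$ and
$x'y'$ so that $xy'$ and $x'y$ are non-edges. We always have $\thd(G)\ge\chi(G^*)$
\cite{CH}.

\begin{corollary}\label{cor:th}
For every $d\ge2$ there is a split graph $G$ with $\chi(G^*)\le4$ and $\thd(G)>d$.
\end{corollary}
\begin{proof}
Let $V$ be a clique and $\cL$ an independent set, and join $v$ to $\ell$ when $(v,\ell)$
is a basic pair. Every non-edge has at least one end in $\cL$, and every edge has at most
one. So two edges adjacent in $G^*$ have the form $v\ell$ and $v'\ell'$, where $v\ell'$
and $v'\ell$ are non-edges. These two basic pairs are adjacent in $G_P$. Hence
$\chi(G^*)\le4$.

Given a spanning threshold subgraph, let $\eta$ number $V$ by non-increasing weight. If
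the subgraph contains the edge joining $s(\ell)$ to $\ell$, then $w(s(\ell))>w(v)$ for
all $v\in\ell^-$. Thus $\first_\eta(\ell)=s(\ell)$. By (\ref{eqn:scattered}), more than
$m/2=d$ subgraphs are needed to cover the marked pairs. \qed\end{proof}

The \emph{boxicity} $\boxi(G)$ is the least number of interval graphs on $V(G)$ whose
intersection is $G$.

\begin{corollary}\label{cor:box}
For every $d\ge2$ there is a co-bipartite graph $G$ with $\boxi(G)>d/2$ whose non-edges
can be $4$-coloured so that the two diagonals of every induced $C_4$ have different
colours.
\end{corollary}
\begin{proof}
Let $V$ and $\cL$ be cliques, and join $v$ to $\ell$ when $v\in\ell^-$. The non-edges are
the basic pairs. The diagonals of an induced $C_4$ are adjacent in $G_P$, so Theorem
\ref{thm:main} provides the colouring.

Consider an interval supergraph of $G$, represented with distinct end-points. Let $\eta$
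number $V$ by increasing right end-points, and let $\eta'$ number $V$ by decreasing left
end-points. The interval of $\ell$ meets the interval of every point of $\ell^-$. So if
the interval of $s(\ell)$ lies entirely to its left, then $\first_\eta(\ell)=s(\ell)$. If
it lies entirely to its right, then $\first_{\eta'}(\ell)=s(\ell)$. By
(\ref{eqn:scattered}), the supergraph omits fewer than $4|\cM|/m$ marked pairs. Hence
$\boxi(G)>m/4=d/2$. \qed
\end{proof}

\end{document}
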